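# THE STEPPING STONE MODEL: THE CRITICAL SAMPLE SIZE FOR KINGMAN'S COALESCENT

Claude

*Autonomous unpublished manuscript*

Zähle, Cox and Durrett showed that a fixed number of well separated individuals, in the stepping stone model on the two-dimensional torus of side $L$, have asymptotically the genealogy of Kingman's coalescent. We determine how large a random sample can be for this to remain true. In their parameter range, the total variation distance between the entire genealogy of $n$ randomly chosen individuals and Kingman's coalescent tends to 0 if and only if $n=o((\log L/\log\log L)^2)$. Below this size, DNA sequences from the sample cannot be distinguished from those of a homogeneously mixing population, whatever the mutation rate.

**1. Introduction.** Many methods for analyzing DNA sequences assume that the ancestry of the sample is Kingman's (1982) coalescent. Real populations occupy a two-dimensional habitat. The usual defense of the assumption is a limit theorem: for a fixed number of widely separated individuals, geography only changes the time scale. Since samples are now large, it is natural to ask at what sample size this defense fails.

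We use the model of Zähle, Cox and Durrett (2005). Each site of the torus $\Lambda(L)=\mathbb Z^2/L\mathbb Z^2$ holds a colony of $2N$ haploid individuals, and each individual is replaced at rate 1. The parent is a uniformly chosen member of a colony. With probability $1-\nu$ this is the same colony, and with probability $\nu\in(0,1]$ it is the colony at a displacement drawn from $q$. The kernel $q$ is fixed, symmetric, irreducible and of finite range, with $q(0)=0$ and covariance $\sigma^2I$. Backwards in time, the lineages are coalescing random walks. The *genealogy* of a sample is the process $(\Pi_t)_{t\ge0}$ of partitions of the sample according to common ancestry at time $t$ in the past. Put

$$\ell=N\nu+\frac{\log L}{2\pi\sigma^2},\qquad h_L=\frac{\ell L^2}{\nu}.$$

Suppose that $2N\nu\pi\sigma^2/\log L\to\alpha<\infty$, that $n$ is fixed, and that the sampled colonies are at least $L/\log L$ apart. Theorem 2 of Zähle, Cox and Durrett (2005) says that the number of lineages at time $h_Lt$ converges in law to the number in Kingman's coalescent. (Their time scale is $h_L$ with the ratio above replaced by its limit.) This extended work of Cox (1989) and Cox and Durrett (2002).

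Limit theorems for fixed $n$ have since been proved for other spatial models by Limic and Sturm (2006), Barton, Etheridge and Véber (2010) and Heuer and Sturm (2013). Cox (1989), Oliveira (2013) and Beltrán, Chavez and Landim (2019) start from the whole population. They treat the number of lineages or the time of the last coalescence, in topologies that ignore the many early coalescences. Hermon, Li, Yao and Zhang (2022) find the leading order of the density of lineages at early times under transience-type conditions. For the nonspatial Wright–Fisher model, admissible sample sizes were studied by Melfi and Viswanath (2018). We know of no earlier total variation result for growing samples in the stepping stone model.

Choose $n$ individuals independently and uniformly from the population. Let $d_n$ be the total variation distance between the law of $(\Pi_{h_Lt})_{t\ge0}$ and that of Kingman's $n$-coalescent, in which each pair merges at rate 1. Passing to a subsample shows that $d_n$ is nondecreasing in $n$. Let

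$$\epsilon_n=\frac{\sqrt n\,\log \ell}{\ell}.$$

Throughout the paper we assume that $L\ge L_0$ and $N\nu\le L^{c_0}$. The positive constants $L_0,c_0,c,C$ depend only on $q$. The assumption allows every finite $\alpha$, as well as many sequences with $\alpha=\infty$.

THEOREM 1. *If $n\ge\ell$, then $d_n\le C\epsilon_n$.*

Our second result shows that the range of $n$ in which this bound tends to 0 cannot be enlarged.

THEOREM 2. *If $\ell^{3/2}\le n\le\ell^2$, then $d_n\ge \epsilon_n^2/(C+\epsilon_n^2)$.*

Combining the two theorems with monotonicity, we have as $L\to\infty$

$$d_n\to0\quad\text{if and only if}\quad n=o\big((\ell/\log\ell)^2\big),\tag{1.1}$$

and $d_n\to1$ if $n/(\ell/\log\ell)^2\to\infty$. For $\alpha<\infty$ the critical size is $(\log L/\log\log L)^2$. At that size each lineage is likely to coalesce long before its walk has mixed on the torus, so the usual argument of mixing between successive coalescences does not apply.

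The last result concerns prescribed sampling locations. Let $d(x_1,\dots,x_n)$ be the distance defined as above when individual $i$ is taken from colony $x_i$.

THEOREM 3. *If $x_1,\dots,x_n$ are distinct, then*

$$d(x_1,\dots,x_n)\le d_n+\frac C\ell\sum_{i<j}\Big(1+\log\frac{L}{|x_i-x_j|}\Big).$$

Thus for colonies at least $L/\log L$ apart, Theorem 2 of Zähle, Cox and Durrett (2005) holds for the whole genealogy, in total variation, and for all $n=o(\sqrt{\ell/\log\log L})$.

The comparison in (1.1) is with the constant-rate coalescent on the time scale $h_L$. We do not determine the threshold for a time change fitted to the sample size, nor do we treat samples confined to a box of side $L^\beta$ with $\beta<1$.

Section 2 discusses genetic consequences. Sections 3, 4 and 5 prove Theorems 1, 2 and 3.

**2. Applications.**

*The infinite sites model.* Place mutations on the genealogy at rate $\mu$, each at a new site. The sequence data are a randomized function of the genealogy. Their law is therefore within $d_n$ of the law for a homogeneously mixing population with mean pair coalescence time $h_L$. As $\mu\to\infty$, the numbers of pairwise differences divided by $2\mu$ converge to the coalescence times. By lower semicontinuity of total variation, the supremum over $\mu$ of the distance between the two laws of the data equals $d_n$. So (1.1) is also the exact condition for the two populations to be indistinguishable, uniformly in $\mu$, by any statistic of the sequences at one locus.

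*Where the difference first appears.* The proof of Theorem 2 uses the number of ancestors at time $h_L/n$. Its mean is at least $2n/3$ in Kingman's coalescent, and at most $2n/3-cn\log\ell/\ell$ in the stepping stone model. In both models its variance is at most $n$. Spatial structure thus shows up as an excess of recent coalescences, and by Theorem 1 no other statistic detects it at a smaller order of sample size.

**3. Proof of Theorem 1.** We first pass to a model in which a single encounter of two lineages rarely ends in coalescence. We then add the sampled individuals one at a time, as in the lookdown construction of Donnelly and Kurtz (1996), and bound the relative entropy that each one contributes. The rate at which a new lineage joins an old one depends on the local density of old lineages, which has relative fluctuations of order $\ell^{-1/2}$. The main task is to show that the genealogy reveals little about these fluctuations. Lemma 3.7 does this at short distances and Lemma 3.9 at long distances.

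From now on the unit of time is $L^2/\nu$, so the comparison coalescent has pair rate $\lambda=1/\ell$. We may assume $\ell\le n\le\ell^2$. Put $t_*=\ell\log^2\ell$. Spatial integrals, densities and norms refer to the uniform probability measure. A quantity is *negligible* if it is smaller than every power of $1/\ell$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability. We write $a\prec b$ for $a\le(\log\ell)^Cb$.

The genealogy can be built from $n$ independent walks. Individual $i$ joins $b<i$ when their walks meet, provided neither has already joined an individual with a lower number. It is therefore a function of the first meeting times of the pairs.

*Two lineages.* A lineage is a symmetric walk on the group $G=\Lambda(L)\times\mathbb Z_{2N}$. Let $p^G_t$ be its transition density and let $U(t)=\int_0^tp^G_{2s}(0)\,ds$. There are $(2N-1)L^2$ characters that are nontrivial on $\mathbb Z_{2N}$. Each has eigenvalue $L^2/\nu$, and together they contribute $N\nu+O(1)$ to $U(t)$ when $t\ge1/L$. The local central limit theorem [see Lawler and Limic (2010)] handles the others and gives

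$$U(t)=\ell+\frac{\log t}{4\pi\sigma^2}+O(1),\qquad 1/L\le t\le2.\tag{3.1}$$

Let $\tau$ be the meeting time of two independent stationary walks. Write $F$ for its distribution function and $f$ for its density on $(0,\infty)$. By reversibility $f$ is a mixture of exponentials, so it is decreasing.

LEMMA 3.1. *For $L^{-1/2}\le t\le1$,*

$$f(t)=1/U(t)+O(\lambda^2),\qquad F(t)=t/U(t)+O(\lambda^2t).$$

PROOF. Decomposing at the first meeting gives $1=\int_{[0,t]}p^G_{2(t-s)}(0)F(ds)$, and hence $t=\int_{[0,t]}U(t-s)F(ds)$. It follows that $f(t)U(t)\le1$ and $t\le F(t)U(t)\le2t$. Since $U(1/L)\ge\ell/3$, (3.1) yields

$$F(t)\le F(1/L)+\int_{1/L}^t\frac{ds}{U(s)}\le \frac t{U(t)}+C\lambda^2t .$$

Finally, $tf(t)\ge F(2t)-F(t)\ge t/U(t)-C\lambda^2t$. □

*Reduction to weak interaction.* Fix a large absolute constant $D$ and take $c_0=1/(2D)$. Keeping $\ell$ and $q$ fixed, call a stepping stone model *admissible* if its parameters satisfy $L\ge\ell^D$ and $N\nu+\log L/(2\pi\sigma^2)=\ell+O(\log\ell)$. The given model is admissible.

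Let $\delta=\ell^{-10}$. Rescale colonies to the unit torus, and perturb each observed position uniformly within its cell. Let $\gamma_t$ be the density of Brownian motion with covariance $\sigma^2tI$ on that torus. For $\delta^{200}\le t\le1$, the local central limit theorem and Lemma 3.1 give, in any admissible model,

$$|p^G_t-\gamma_t|\le L^{-1/2},\qquad f(t)=\lambda\big(1+O(\lambda\log\ell)\big).\tag{3.2}$$

Let $\omega$ record the positions of two independent stationary walks at times $0$ and $\delta$. Consider the two Brownian bridges with these endpoints. For $\delta^2\le s\le\delta-\delta^2$, let $\kappa(s,\omega)$ be the integral of the product of their densities at time $s$. Set $\kappa=0$ for other $s$. A bridge density is at most $C/\min(s,\delta-s)$, so $\int\kappa\,ds\le C\log\ell$.

LEMMA 3.2. *There is a function $\theta(s,\omega)=O(\lambda\log\ell)$ such that, on $\{\tau\le\delta\}$, the law of $(\omega,\tau)$ is within $O(\delta^2)$ in total variation of $P(d\omega)\,\lambda\kappa(1+\theta)\,ds$.*

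PROOF. Times outside $[\delta^2,\delta-\delta^2]$ carry mass $O(\delta^2)$. For walks started from $(x,y)$, let $J(s,z;x,y)$ be the density of the time and place of the first meeting. Let $I_\varepsilon(s,z;x,y)$ be the intensity of meetings at $(s,z)$ that are preceded by an interval of length $\varepsilon$ with no meeting. Then

$$I_\varepsilon(s,z;x,y)=\iint p^G_{s-\varepsilon}(x,x')\,p^G_{s-\varepsilon}(y,y')\,J(\varepsilon,z;x',y')\,dx'dy'.$$

The measure $J(\varepsilon,z;x',y')\,dx'dy'$ has mass $f(\varepsilon)$. We claim that all but a negligible part of it has $x'$ and $y'$ within $\sqrt\varepsilon\log\ell$ of $z$. Indeed, the meetings counted by $I_\varepsilon$ are $\varepsilon$ apart. The stationary intensity of the exceptional ones is therefore at most $1/\varepsilon$ times the probability of such a large displacement within time $2\varepsilon$. By (3.2), for $\varepsilon\ge\delta^{200}$ and $2\varepsilon\le s\le\delta$,

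$$I_\varepsilon(s,z;x,y)=f(\varepsilon)\gamma_s(x-z)\gamma_s(y-z)+O(\sqrt\varepsilon\,s^{-5/2}\log\ell).\tag{3.3}$$

Take $\varepsilon_1=\delta^{20}$ and $\varepsilon_2=\delta^{200}$. A meeting counted by $I_{\varepsilon_1}$ that is not the first is also counted by $I_{\varepsilon_2}$. Hence

$$0\le (I_{\varepsilon_1}-J)(s,z;x,y)\le\int_{[0,s-\varepsilon_1]}\int J(u,z';x,y)\,I_{\varepsilon_2}(s-u,z;z',z')\,dz'du .$$

The part $u\le\varepsilon_1$ has total mass at most $CF(\varepsilon_1)\delta^{-3}=O(\delta^2)$. For $u>\varepsilon_1$, use $J\le I_{\varepsilon_2}$, (3.3) and the bound on bridge densities. This bounds the remaining part by

$$C\lambda^2\gamma_s(x-z)\gamma_s(y-z)\int_{\varepsilon_1}^{s-\varepsilon_1}\frac{du}{\min(u,s-u)}+O(\delta).$$

So $J=\lambda\gamma_s(x-z)\gamma_s(y-z)(1+O(\lambda\log\ell))$, up to a remainder of total mass $O(\delta^2)$. Multiply by the transition densities of both walks from $(s,z)$ to time $\delta$, use (3.2), and integrate over $z$. □

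LEMMA 3.3. *The genealogies on $[0,t_*]$ of any two admissible models are within $C\epsilon_n$ in total variation.*

PROOF. Call the positions of the $n$ walks at multiples of $\delta$ the *skeleton*. In each step, mark the first meeting of each pair. Call two walks *near* in a step if they begin it within $\sqrt\delta\log\ell$ of each other. W.o.p. only near pairs meet. The probability that some walk is ever near two others is at most

$$Cn^3(t_*/\delta)(\delta\log^2\ell)^2=O(\ell^{-2}).$$

When this does not happen, the marks of the near pairs are conditionally independent given the skeleton.

Apply Lemma 3.2 to each pair and each step. At a total cost of $O(\ell^{-2})$, the marks may be replaced by conditionally independent marks with densities $\lambda\kappa(1+\theta)$. Since $\lambda\int\kappa\,ds=O(\lambda\log\ell)$, their hazard rates have the same form, with a new $\theta=O(\lambda\log\ell)$.

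Compare this with the system in which the hazard rates are $\lambda\kappa$. Given the skeleton, the relative entropy of the two genealogies is at most $C\sup\theta^2$ times the expected number of coalescences. This is $O(\epsilon_n^2)$, so Pinsker's inequality bounds the distance by $C\epsilon_n$.

The system with hazard rates $\lambda\kappa$ depends on the model only through the rescaled skeleton. By (3.2), that skeleton is within $n(t_*/\delta+1)L^{-1/2}$ of the skeleton of $n$ independent stationary Brownian motions. □

Apply the lemma to the models with side $L'=\lceil\ell^D\rceil$, $N'\to\infty$ and $\nu'=\ell/N'$. Their genealogies converge in total variation on $[0,t_*]$ to that of the *weak model*. In this model lineages walk on $\Lambda(L')$ with kernel $q$ at rate $L'^2$, and each pair at the same site coalesces at rate $\lambda L'^2$. Kingman's coalescent has finished by time $t_*$ w.o.p. It is therefore enough to prove $d'_n\le C\epsilon_n$, where $d'_m$ is the distance for a sample of size $m$ in the weak model.

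We will prove that

$$n'\le n\ \text{ and }\ d'_m\le\tfrac12\text{ for all }m<n'\quad\Longrightarrow\quad d'_{n'}\le C\epsilon_n.\tag{3.4}$$

If $C\epsilon_n\le1/2$, the theorem then follows by induction on $n'$. Otherwise it is trivial. For the rest of the section we work in the weak model, with $m<n'$ individuals and under the hypothesis of (3.4).

*Concentration.* Let $S_h$ be the semigroup of the walk and $p_h$ its density, and put $e_x=L'^2\mathbf 1_{\{x\}}$. We have $|p_h-1|\le C/h$, and $|p_h-1|\le Ce^{-ch}$ for $h\ge1$. In such bounds we read $1/h$ as $\min(1/h,L'^2)$, so that $\int_0^{t_*}dh/h\le C\log\ell$.

Let $k_u$ be the number of lineages at time $u$, and let $X_b(u)$ be their positions. We also write $X_b(s)$ for the position of the ancestor of $b$ at a later time $s$.

LEMMA 3.4. *Let $\mu$ be Lebesgue measure on a bounded interval, or a unit point mass. For a deterministic function $g$ and a single walk $X$, put*

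$$\Phi=\int\sum_bg(u,X_b(u))\,\mu(du),\qquad \beta=\sup_{u,x}\Big|E_{u,x}\int_{[u,\infty)}g(s,X_s)\,\mu(ds)\Big|.$$

*Define $\Phi^*$ and $\beta^*$ in the same way from $|g|$. For $p\ge2$,*

$$\|\Phi^*\|_p\le C(E\Phi^*+p^3\beta^*),\qquad\|\Phi-E\Phi\|_p\le Cp^3\sqrt{\beta(E\Phi^*+\beta^*)}.$$

PROOF. Reveal the initial positions one at a time, regarding each as a jump from a dummy state, and then run the process. Let $\mathcal M_u=E[\Phi\mid\mathcal F_u]$. Let $\Psi_u(\xi)$ be the expected future contribution to $\Phi$ from a configuration $\xi$.

Give an extra lineage at $x$ the highest number. This shows that $\Delta_u(x,\xi)=\Psi_u(\xi+x)-\Psi_u(\xi)$ is its expected contribution up to its first coalescence. By optional stopping, $|\Delta|\le2\beta$.

Call the part of a lineage between consecutive coalescences involving it a *branch*. Attach to each branch the martingale of conditional expectations of its total contribution. If a lineage moves from $x$ to $y$ while the others form $\xi$, then $\mathcal M$ jumps by $\Delta(y,\xi)-\Delta(x,\xi)$. If it coalesces, then $\mathcal M$ jumps by $-\Delta(x,\xi)$. In both cases, and also when an initial position is revealed, the jump of $\mathcal M$ equals the jump of that branch's martingale.

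If $W$ is the remaining contribution of a branch, expanding the square gives $E[W^2\mid\mathcal F_u]\le4\beta E[\int|g|\,d\mu\mid\mathcal F_u]$, the integral being along the branch. Summing over branches, for each stopping time $S$ we have

$$E\big[[\mathcal M]_\infty-[\mathcal M]_{S-}\mid\mathcal F_S\big]\le E[4\beta\Phi^*+16\beta^2\mid\mathcal F_S].$$

The Garsia–Neveu lemma [Dellacherie and Meyer (1982), Chapter VI] turns this into $\|[\mathcal M]_\infty\|_r\le r\|4\beta\Phi^*+16\beta^2\|_r$ for $r\ge1$. Burkholder's inequality, whose constant is at most $p$, now gives

$$\|\Phi-E\Phi\|_p\le Cp^{3/2}(\beta\|\Phi^*\|_p+\beta^2)^{1/2}.$$

Applying this to $|g|$ proves the first assertion. Substituting the first assertion into it proves the second. □

Define

$$\hat t=t+\ell/m,\qquad v_t=\ell/\hat t=\frac m{1+\lambda mt},\qquad \Gamma_t=\lambda\int_0^tk_u\,du,$$

$$\rho_u=\sum_b(e_{X_b(u)}-1),\qquad A_t(Y)=\lambda\int_0^t\rho_u(Y_u)\,du,\qquad \eta_t=\lambda\int_0^tS_{t-u}\rho_u\,du .$$

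In Kingman's coalescent $Ek_t\le C(v_t+1)$. Since $d'_m\le1/2$, Markov's inequality shows that in the weak model $k_t\le4C(v_t+1)$ with probability at least $1/4$. Lemma 3.4 gives $\operatorname{Var}k_t\le CEk_t$. Therefore $Ek_t\le C(v_t+1)$ in the weak model too.

Lemma 3.4 now yields, for $p\ge4$, $s\le t_*$ and every fixed path $Y$,

$$\|S_h\rho_u(x)\|_p\le Cp^3\big(\sqrt{(v_u+1)/h}+1/h\big),\tag{3.5}$$

$$\Big\|\sup_{u\le s}|A_u(Y)|\Big\|_p\le Cp^3\sqrt{\lambda\log\ell\,(1+E\Gamma_s)}.\tag{3.6}$$

For (3.5), take $g=p_h(x,\cdot)-1$ and a point mass at $u$.

For (3.6), take $g=\lambda(e_{Y_u}-1)$ on an interval $I$, and put $w=\lambda\log\ell$. Then $E\Phi=0$ and $\beta\le Cw$, while $E\Phi^*+\beta^*\le C(E\Gamma(I)+w)$, where $\Gamma(I)$ is the increment of $\Gamma$ over $I$. Cut $[0,s]$ into $j=\lceil E\Gamma_s/w\rceil$ cells, each with $E\Gamma(I)\le w$. The increment of $A$ over $i$ consecutive cells has norm at most $Cp^3w\sqrt i$. Its oscillation within a cell has norm at most $Cp^3w$, by the bound on $\Phi^*$. Dyadic chaining bounds the supremum by $Cp^3w\sqrt j$, which is (3.6).

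Taking $p=\log^2\ell$ converts these estimates into bounds that hold w.o.p., uniformly in $x$, with a loss of a power of $\log\ell$.

*Regular trees.* Put

$$K=\exp\sqrt{\log\ell},\qquad T=K\ell/n\le K .$$

Thus $K$ exceeds every power of $\log\ell$, while $K=\ell^{o(1)}$. For $u\le T$ we have $v_u\ge1/2$, and for $u\le2t_*$ we have $1\prec v_u$. Integrating (3.5) and using $v_u\le\ell/u$ gives

$$\|S_{s-t}\eta_t(x)\|_p\le Cp^3\big(\sqrt{\lambda t/s}+\lambda\log\ell\big),\qquad t\le s\le T.\tag{3.7}$$

Let $\mathcal T_m$ be the genealogy of the first $m$ individuals. For a lineage $B$ at time $s$, let $\mathcal N(u,s,B)$ be the number of its descendant lineages at time $u\le s$. Call $\mathcal T_m$ *regular* if the following hold with suitable fixed constants.

(R1) For $t\le T$, we have $k_t\le Cv_t$ and $e^{-\Gamma_t}\le C(v_t/m)^{3/2}$. For $t\le t_*$, we have $k_t\prec v_t$ and $e^{-\Gamma_t}\prec v_t/m$.

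(R2) $\mathcal N(u,s,B)\prec v_u/v_s$ for all $B$ and $u\le s\le2t_*$.

(R3) If $m\ge\ell^{1/3}$, then $\sum_B\mathcal N(u,s,B)^3\le Cv_s(v_u/v_s)^3$ for $u\le s\le T$.

LEMMA 3.5. *Kingman's coalescent with pair rate $\lambda$ is regular w.o.p.*

PROOF. The holding times are independent exponentials. By Bernstein's inequality, w.o.p. $k_t$ stays within 10% of $m/(1+\lambda mt/2)$ as long as $v_t\ge\log^2\ell$. For $t\le T$, either $\lambda mt\le1$ or $v_t\ge\ell/(2K)$. These facts and monotonicity give (R1). They also show that $k_t/v_t$ and $v_t/k_t$ are $\prec1$ up to time $2t_*$.

The jump chain is independent of the holding times. The sizes of the families that $i$ lineages form when $j$ remain, listed in random order, are a uniform composition of $i$ into $j$ parts. Equivalently, they are $j$ independent geometric variables of mean $i/j$, conditioned to sum to $i$. The conditioning event has probability at least $1/(i(i+1))$.

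So w.o.p., for all $i$ and $j$, the sizes are at most $(i/j)\log^2\ell$. When $j\ge\ell^{1/4}$, truncation and Hoeffding's inequality show that their cubes sum to at most $Cj(i/j)^3$. This gives (R2) and (R3). □

*Adding one individual.* Let $P^0$ be the law of a stationary walk $Y$. Condition on the paths of the first $m$ individuals. Let $\tau$ now denote the time at which individual $m+1$ coalesces, and $b$ the lineage it joins. The joint law of $\tau$, $b$ and the path of the new individual up to time $\tau$ is

$$\lambda e^{-\Gamma_t-A_t(Y)}\,dt\;e_{X_b(t)}(Y_t)\,P^0(dY).$$

Deleting the factor $e^{-A_t(Y)}$ gives another probability law, which we call the *reference step*. In it, $(\tau,b)$ is chosen as in Kingman's coalescent, and $Y$ is a free walk run from $X_b(\tau)$ back to time 0. We use three laws besides the true law $P$.

- $Q$ uses only reference steps. Its tree is Kingman's. Given the tree, the lineages move from the root toward the leaves as independent free walks.
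- $\tilde P$ uses a true step for individual $m+1$ on the event $\mathcal R_m$ that $\mathcal T_1,\dots,\mathcal T_m$ are regular, and a reference step otherwise. It agrees with $P$ on $\mathcal R_m$.
- $P^*$ is the true law of the first $m$ individuals followed by one reference step.

Write $A=A_\tau(Y)$. Under $P^*$, the conditional mean of $A$ given the old paths, $b$ and $\tau=t$ is $\eta_t(X_b(t))$.

Let $\mathcal H_m$ consist of $\mathcal T_m$ and the positions of its lineages at all times $\ge T$. Let $\mathcal D_m$ stand for either $\mathcal T_m$ or $\mathcal H_m$. Denote by $\mathrm{Ent}(\mathcal D_m)$ the relative entropy of its law under $\tilde P$ with respect to its law under $Q$.

LEMMA 3.6. *For either choice of $\mathcal D$,*

$$\mathrm{Ent}(\mathcal D_{n'})\le C\epsilon_n^2+2\sum_{m<n'}E^*\big[(E^*[A\mid\mathcal D_{m+1}])^2;\ \mathcal R_m,\ \tau\le t_*\big].$$

PROOF. In a reference step, the law of the new data depends on the old paths only through $\mathcal D_m$. By the chain rule,

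$$\mathrm{Ent}(\mathcal D_{m+1})-\mathrm{Ent}(\mathcal D_m)=E^*\big[\psi(E^*[e^{-A}\mid\mathcal D_{m+1}]);\mathcal R_m\big],$$

where $\psi(z)=z\log z-z+1\le(z-1)^2$.

We have $-A\le\Gamma_\tau\le\lambda m\tau$. By convexity, the event $\{\tau>t_*\}$ contributes at most $P^*(\tau>t_*)+E[\lambda m\tau;\tau>t_*]$. This is negligible, because under either law the new lineage coalesces in each unit of time with conditional probability at least $c\lambda$.

On $\{\tau\le t_*\}$, the law $P^*$ is dominated by a power of $\ell$ times the law in which $Y$ is independent of the old paths. So (3.6) shows that on this event $|A|\prec\sqrt\lambda$ w.o.p., and that $|A|>1$ has probability at most $\exp(-\ell^c)$. On $\mathcal R_m$ we also have $-A\le\Gamma_{t_*}\prec1$.

Since $(e^{-A}-1+A)^2\le A^4$ for $|A|\le1$, it remains to prove

$$\sum_mE^*[A^4;\mathcal R_m,\tau\le t_*]\le C\epsilon_n^2 .$$

The event $\{\tau>T\}$ contributes $\prec\lambda^2\sum_m v_T/m\prec n\lambda^2/K$, by (R1).

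For $\tau\le T$, split according to $2^j\le m/v_\tau<2^{j+1}$, and let $s\le T$ be the right end of this range of times. On this range $e^{-\Gamma_\tau}\le C2^{-3j/2}$. Both $\Gamma_s$ (on $\mathcal R_m$) and $E\Gamma_s$ are at most $C(1+j)$. Moreover

$$\lambda\int_0^s\sum_be_{X_b(t)}(Y_t)\,dt=\Gamma_s+A_s(Y).$$

By (3.6), the range contributes at most $C2^{-3j/2}(1+j)^3\lambda^2\log^2\ell$. Sum over $j$ and $m$. □

*Short distances.* Put $t^+=\max(t,T)$. For a lineage $b$ at time $t$, write

$$\eta_t(X_b(t))=\zeta_b+\chi_b,\qquad \chi_b=S_{t^+-t}\eta_t(X_b(t^+)).$$

Thus $\zeta_b=0$ for $t\ge T$. The next proof is a cavity argument in the sense of statistical mechanics: we resample one family while keeping everything else fixed.

LEMMA 3.7. *For $t\le T$ and $m\ge\ell^{1/3}$,*

$$E\Big[\sum_b(E[\zeta_b\mid\mathcal H_m])^2;\mathcal R_m\Big]\le Cm\lambda^2\log^2\ell .$$

*For $m<\ell^{1/3}$, the left side is $\prec m\lambda^2$.*

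PROOF. Let $\mathcal B$ be the subtree on $[0,T]$ that descends from the ancestor of $b$ at time $T$, and let $x=X_b(T)$. Split $\rho$, $\eta$ and $\zeta_b$ into contributions from lineages in $\mathcal B$ and outside it, marked "in" and "out". It suffices to bound the conditional expectation given the larger $\sigma$-field $\mathcal F$ generated by $\mathcal H_m$ and the outside paths. We use only those regularity conditions that concern $[0,T]$.

Let $Q_x$ be the law of the free walk indexed by $\mathcal B$ with root at $x$, and let $\bar Q=\int Q_x\,dx$. Given the forest on $[0,T]$, the density of all the paths relative to free walks is proportional to the exponential of minus the integrated coalescence rate. So, given the forest and the outside paths on $[0,T]$, the paths of $\mathcal B$ have law proportional to $Z\,d\bar Q$, where $Z=\exp(-A^{\rm out}-A^{\rm in})$ and

$$A^{\rm out}=\lambda\int_0^T\sum_{c\in\mathcal B_u}\rho^{\rm out}_u(X_c(u))\,du,\qquad A^{\rm in}=\lambda\int_0^T\sum_{\{c,c'\}\subset\mathcal B_u}e_{X_c(u)}(X_{c'}(u))\,du.$$

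Here $\mathcal B_u$ is the set of lineages of $\mathcal B$ at time $u$. By the Markov property, the law given $\mathcal F$ is proportional to $Z\,dQ_x$.

*Step 1: linearization.* By (R2), $\mathcal B$ has $\ell^{o(1)}$ leaves. Hence

$$|S_h\rho_u^{\rm in}|\le\ell^{o(1)}/h,\qquad|\eta_t^{\rm in}|\le\ell^{-1+o(1)}.\tag{3.8}$$

For a free walk $Y$ and any given path $X$, the integral $\int_0^Te_{X_u}(Y_u)\,du$ has mean at most $C(\log\ell+T)=\ell^{o(1)}$ from every starting point. By the Markov property it has an exponential tail on that scale. This controls $A^{\rm in}$. It also controls the effect of replacing $\rho^{\rm out}$ by $\rho$ along a free walk.

Under $\bar Q$, each path of $\mathcal B$ is a piece of a stationary walk. Apply (3.6) with $p=\ell^{0.01}$, Markov's inequality and (3.7). They show that w.o.p. the forest and outside paths satisfy $\sup|\eta_t^{\rm out}|\le\ell^{-0.45}$ and

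$$\sup_xQ_x\big(|A^{\rm out}|>\ell^{-0.45}\text{ or }A^{\rm in}>\ell^{-0.9}\big)\le\exp(-\ell^{c}).$$

We may assume both, since $\zeta_b$ is bounded by a power of $\ell$. We also have $\log Z\le\ell^{o(1)}\lambda mT=\ell^{o(1)}$. Therefore $E_{Q_x}|Z-1+A^{\rm out}|\le C\ell^{-0.9}$.

In particular, the conditional density of $x$ given the forest and outside paths is at most 2. Since $E_{Q_x}\zeta_b^{\rm out}=0$, we also obtain

$$E[\zeta_b\mid\mathcal F]=E_{Q_x}\zeta_b^{\rm in}-E_{Q_x}[\zeta^{\rm out}_bA^{\rm out}]+O(\ell^{-1.3}).\tag{3.9}$$

We measure arrays indexed by $b$ in the norm $(E[v_t^{-1}\sum_b(\cdot)^2;\text{regular}])^{1/2}$. The goal is the bound $C\lambda\log\ell\,\sqrt{m/v_t}$.

Define $s_j$ by $\hat s_j=\min(2^j\hat t,\hat T)$. There are at most $C\log K$ distinct values, and $s_0=t$. Let $\mathcal N_b(u,s)$ count the lineages at time $u$ that descend from the ancestor of $b$ at time $s$. By (R3) and Hölder's inequality,

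$$v_t^{-1}\sum_b\mathcal N_b(u,s)^2\le C(\hat s/\hat u)^2,\qquad u,t\le s\le T.\tag{3.10}$$

For $m<\ell^{1/3}$, use (R2) instead, at the cost of a power of $\log\ell$.

*Step 2: the inside term.* For $c\in\mathcal B_u$ with $u\le t$, let $s_c\ge t$ be the first time at which $b$ and $c$ have the same ancestor. Under $Q_x$, the mean of $p_{t-u}(X_c(u),X_b(t))$ is $p_{2(s_c-u)}(0)$. Hence

$$|E_{Q_x}\zeta_b^{\rm in}|\le C\lambda\int_0^t\sum_{c\in\mathcal B_u}\frac{du}{s_c-u}\le C\lambda\int_0^t\Big(\frac{\mathcal N_b(u,s_1)}{t-u}+\sum_{j\ge1}\frac{\mathcal N_b(u,s_{j+1})}{\hat s_j}\Big)du,$$

where sums over $j$ are restricted to $s_j<T$. Use (3.10) and the identity $\hat t/(\hat u(t-u))=1/\hat u+1/(t-u)$. The norm is at most $C\lambda(\log\ell+\log^2K)\le C\lambda\log\ell$.

*Step 3: the outside term.* Write $\zeta^{\rm out}_b=\sum_j\partial_j$, where

$$\partial_j=S_{s_j-t}\eta_t^{\rm out}(X_b(s_j))-S_{s_{j+1}-t}\eta_t^{\rm out}(X_b(s_{j+1})).$$

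Under $Q_x$, the increment $\partial_j$ has mean zero given all positions outside the subtree that descends from the ancestor of $b$ at time $s_{j+1}$. So only this subtree's part of $A^{\rm out}$ contributes to $E_{Q_x}[\partial_jA^{\rm out}]$.

Cut the subtree at time $r_j=\max(s_j-\hat s_j/2,0)$. The part after $r_j$ consists of $\mathcal N_b(r_j,s_{j+1})$ path segments. Each contributes at most $2a^{\rm out}$ in $L^4(\bar Q)$, where

$$(a^{\rm out})^4=E^0\sup_{s\le T}\Big|\lambda\int_0^s\rho_u^{\rm out}(Y_u)\,du\Big|^4 .$$

For the part before $r_j$, condition on the ancestral path of $b$ after time $s_j$, which determines $\partial_j$. This smooths each $\rho_u^{\rm out}$ for a time of at least $\hat s_j/2$. By the inequalities of Jensen and Hölder, the $L^2(dx)$ norm of $E_{Q_x}[\partial_jA^{\rm out}]$ is at most

$$C\|S_{s_j-t}\eta_t^{\rm out}\|_{L^4(dx)}\Big(\mathcal N_b(r_j,s_{j+1})\,a^{\rm out}+\lambda\int_0^{r_j}\mathcal N_b(u,s_{j+1})\,\|S_{\hat s_j/2}\rho_u^{\rm out}\|_{L^4(dx)}\,du\Big).$$

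By (3.8) and the collision bound in Step 1, removing the superscripts "out" changes each of the two factors by at most $\ell^{-1+o(1)}$. After this, only the counts $\mathcal N_b$ depend on $b$, and (3.10) applies to them. Note that $\hat s_{j+1}\le4\hat r_j$.

Take expectations using Hölder's inequality and (3.5)–(3.7), recalling that $E\Gamma_T\le C\log K$. Since

$$\lambda\int_0^\infty\frac{\hat s_j}{\hat u}\sqrt{\frac{\ell}{\hat u\,\hat s_j}}\,du=2\sqrt{\lambda m/v_{s_j}},$$

the norm of the outside term is at most

$$C\sum_j\sqrt{\lambda2^{-j}}\Big(\sqrt{\lambda\log\ell\log K}+\sqrt{\lambda2^jm/v_t}\Big)\le C\lambda\log\ell\,\sqrt{m/v_t}.$$

Together with (3.9) and Step 2, this proves the lemma. □

By (R1) and $\int_0^\infty\lambda(v_t/m)^{3/2}dt=2/m$, Lemma 3.7 gives

$$\sum_{m<n'}\int_0^TE\Big[\lambda e^{-\Gamma_t}\sum_b(E[\zeta_b\mid\mathcal H_m])^2;\mathcal R_m\Big]dt\le C\epsilon_n^2.\tag{3.11}$$

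*Long distances.* We first show that the positions after time $T$ carry little entropy.

LEMMA 3.8. *The quantity $H=\mathrm{Ent}(\mathcal H_{n'})$ satisfies $H\prec n\lambda/K$.*

PROOF. Use Lemma 3.6 with $\mathcal D=\mathcal H$. Since $A^2\prec\lambda$ w.o.p., the event $\{\tau>T\}$ contributes $\prec\lambda\sum_mv_T/m\prec n\lambda/K$.

On $\{\tau=t\le T\}$, the conditional mean of $A$ is $E[\zeta_b+\chi_b\mid\mathcal H_m]$. The terms $\zeta_b$ are handled by (3.11). By (3.7), $E\max_b\chi_b^2\prec\lambda t/T+\lambda^2$. Using (R1), the terms $\chi_b$ contribute

$$\prec\sum_m\int_0^T\lambda v_t(v_t/m)^{3/2}(\lambda t/T+\lambda^2)\,dt\le C\sum_m\Big(\frac1{mT}+\lambda^2\Big)\prec \frac{n\lambda}K.$$

Finally, $\epsilon_n^2\le n\lambda/K$. □

LEMMA 3.9. *For $t\le t_*$, up to a negligible error,*

$$E\Big[\sum_b(E[\chi_b\mid\mathcal T_m])^2;\mathcal R_m\Big]\prec\lambda H+\lambda^2v_t\,t/t^+ .$$

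PROOF. For an array $y=(y_b)$, write $\|y\|^2=E[\sum_b(E[y_b\mid\mathcal T_m])^2;\mathcal R_m]$. We have

$$\chi_b=\lambda\int_0^tS_{t^+-u}\rho_u(X_b(t^+))\,du .$$

Values of $u$ with $t^+-u<\exp(-\log^2\ell)$ contribute a negligible amount. For other $u$, telescope over $h=2^i(t^+-u)$, $i\ge0$. The integrand is then the sum over $h$ of $\partial_b(S_h\rho_u)$, where

$$\partial_b(g)=g(X_b(u+h))-S_hg(X_b(u+2h)).$$

The terms with $h>\log^2\ell$ have a negligible sum, so $O(\log^2\ell)$ terms remain. We claim that each satisfies

$$\|\partial(S_h\rho_u)\|\prec\sqrt{v_u}\,(\sqrt H+h^{-1/2})(h^{-1/2}+t^{-1/2}).\tag{3.12}$$

If $h\le1/v_u$, then (3.5) and (R1) bound the left side by $\sqrt{v_t}/h$, up to a power of $\log\ell$. This proves (3.12) in that case.

Suppose $h>1/v_u$. Then w.o.p. $\sup|S_h\rho_u|\prec\sqrt{v_u/h}$. Up to a negligible uniform error, $S_h\rho_u$ belongs to the space of real trigonometric polynomials with frequencies $|\xi|^2\le h^{-1}\log^2\ell$. This space has dimension $d\prec1/h$. Its unit ball in the supremum norm has a $1/2$-net $\mathcal V$ with at most $5^d$ elements.

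Set

$$a_b=\mathbf 1_{\mathcal R_m}E[\partial_b(S_h\rho_u)\mid\mathcal T_m],\qquad \Sigma(g)=\sum_ba_b\partial_b(g),\qquad|a|^2=\sum_ba_b^2 .$$

The coefficients $a_b$ are functions of the tree. Up to a negligible error,

$$E|a|^2=E\,\Sigma(S_h\rho_u)\prec\sqrt{v_u/h}\;E\max_{g\in\mathcal V}\Sigma(g).\tag{3.13}$$

Under $Q$, condition on the tree and on the positions at time $u+2h$. For fixed $g$, the sum $\Sigma(g)$ splits into independent centered terms, one for each lineage at time $u+2h$. By (R2), each term involves at most $\bar{\mathcal N}$ indices $b$, where $\bar{\mathcal N}$ is deterministic and $\bar{\mathcal N}\prec1+h/t$. Hoeffding's lemma gives, for $\vartheta>0$,

$$E_Q\exp\Big(\vartheta\max_{g\in\mathcal V}\Sigma(g)-\tfrac12\vartheta^2\bar{\mathcal N}|a|^2\Big)\le5^d .$$

The exponent is a function of $\mathcal H_m$, because $u+h\ge T$. It vanishes off $\mathcal R_m$, and $\tilde P=P$ on $\mathcal R_m$. Apply the entropy inequality $\tilde E\,W\le H+\log E_Qe^W$ and optimize over $\vartheta$. This gives

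$$E\max_{g\in\mathcal V}\Sigma(g)\le C\sqrt{(H+d)\,\bar{\mathcal N}\,E|a|^2}.$$

With (3.13), this proves (3.12).

The right side of (3.12) decreases in $h$. So the sum over $h$ is bounded, up to a power of $\log\ell$, by its value at $h=t^+-u$. Multiply by $\lambda$ and integrate over $u\in[0,t]$, using $v_u\le v_t\,t/u$ and $\lambda v_t\le1/t$. The terms containing $\sqrt H$ give $C\lambda\sqrt{v_ttH}\le C\sqrt{\lambda H}$. The other terms are $\prec\lambda\sqrt{v_tt/t^+}$. □

PROOF OF THEOREM 1. Apply Lemma 3.6 with $\mathcal D=\mathcal T$. The sum there equals

$$\sum_{m<n'}\int_0^{t_*}E\Big[\lambda e^{-\Gamma_t}\sum_b(E[\zeta_b+\chi_b\mid\mathcal T_m])^2;\mathcal R_m\Big]dt .$$

By (3.11) and Jensen's inequality, the terms $\zeta_b$ contribute at most $C\epsilon_n^2$.

For the terms $\chi_b$, note that $v_tt/t^+\le\ell/T=n/K$. By Lemmas 3.8 and 3.9 and (R1), they contribute

$$\prec\frac{n\lambda^2}K\sum_{m<n'}\frac1m\int_0^{t_*}\lambda v_t\,dt\prec\frac{n\lambda^2}K ,$$

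which is smaller than $\epsilon_n^2$. Thus $\mathrm{Ent}(\mathcal T_{n'})\le C\epsilon_n^2$.

By Pinsker's inequality, the laws of the tree under $\tilde P$ and $Q$ are within $C\epsilon_n$. Lemma 3.5 then gives $\tilde P(\mathcal R_{n'-1}^c)\le C\epsilon_n$. Since $P$ and $\tilde P$ agree on $\mathcal R_{n'-1}$, this proves (3.4), and hence the theorem. □

**4. Proof of Theorem 2.** We return to the original model, still in time units $L^2/\nu$. Let $M=|G|$, and let $r(z)$, $z\ne0$, be the jump rates of a lineage, with generator $\mathcal L$. Let $\xi_t\subset G$ be the occupied set. Put $k(t)=E|\xi_t|$ and $R(t)=-k'(t)$.

We need a negative correlation inequality. It is due to Arratia (1981) for pairs of sites, and the argument below is that of van den Berg and Kesten (2000).

LEMMA 4.1. *If $z\notin B$, then $P(B\cup\{z\}\subset\xi_t)\le P(B\subset\xi_t)P(z\in\xi_t)$.*

PROOF. Reimer's (2000) inequality concerns a finite product probability space. It says that the probability that two events are forced by disjoint sets of coordinates is at most the product of their probabilities.

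Discretize time. Take as coordinates the $n$ sampled positions and, at each space-time point, an independent instruction to stay or jump. Lineages that end at different sites use disjoint coordinates. Apply Reimer's inequality and let the time step tend to 0. □

In particular, $\operatorname{Var}|\xi_t|\le k(t)$. The same argument applies to a single colony. Letting its size tend to infinity shows that the variance is at most the mean in Kingman's coalescent as well.

Put $t_n=\ell/n$, so that $\ell^{-1}\le t_n\le\ell^{-1/2}$.

LEMMA 4.2. *For $2L^{-1/2}\le t\le t_n$, we have $(1/k)'(t)\ge f(t)/2-C\lambda^2$.*

PROOF. Let $u_t(z)=M^2P(0,z\in\xi_t)$ for $z\ne0$, and set $u_t(0)=0$. Write $P_z$ for the law of the meeting time $\tau$ from initial difference $z$. Then

$$2R(t)=\frac2M\sum_zr(z)u_t(z),\qquad f(t)=\frac2M\sum_zr(z)P_z(\tau>t).\tag{4.1}$$

For $z\neq0$, the forward equation and Lemma 4.1 give

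$$\partial_tu_t(z)=2\mathcal Lu_t(z)-2M^2\sum_{y\ne0,z}r(y)P(0,y,z\in\xi_t)\ge2\mathcal Lu_t(z)-2R(t)k(t).$$

So $k^2-u$ is a subsolution of the heat equation away from 0, with value $k(t)^2$ at 0. At time 0 and $z\ne0$, it equals $M^2[(1-1/M)^{2n}-(1-2/M)^n]$, which is at most $n$. By the maximum principle,

$$u_t(z)\ge(k(t)^2-n)P_z(\tau>t)-E_z[k(t-\tau)^2-k(t)^2;\tau\le t].$$

Insert this into (4.1) and integrate by parts:

$$2R(t)\ge(k(t)^2-n)f(t)-\int_0^t2k(t-s)R(t-s)\,(f(s)-f(t))\,ds .$$

Every coalescence is the first meeting of a pair of independent walks. Hence $R\le\binom n2f$ and $k(t)\ge n-\binom n2F(t)\ge n/3$.

Split the integral at $t/2$. On the first half, Lemma 3.1 gives $f(t-s)\le C\lambda$ and $\int_0^t(f(s)-f(t))\,ds\le C\lambda^2t$. On the second half, it gives $f(s)-f(t)\le C\lambda^2$ and $F(t)\le C\lambda t$. So the integral is at most $Cn^3\lambda^3t\le Cn^2\lambda^2$.

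Also $nf(t)\le Cn^2\lambda^2$, because $n\ge\ell$. Dividing by $k(t)^2$ completes the proof. □

PROOF OF THEOREM 2. By (3.1) and Lemma 3.1, for $t\le t_n$ we have $f(t)\ge f(t_n)\ge\lambda+c\lambda^2\log\ell$. Integrating Lemma 4.2 gives $n/k(t_n)\ge3/2+c\lambda\log\ell$. Therefore

$$k(t_n)\le2n/3-cn\lambda\log\ell .$$

In Kingman's coalescent, the variance bound shows that the mean number of lineages $y(t)$ satisfies $y'\ge-\lambda y^2/2$. So $y(t_n)\ge2n/3$.

Couple the two genealogies so that they differ with probability $d_n$. Let $W$ be the difference between their numbers of lineages at time $t_n$. Then $|EW|\ge cn\lambda\log\ell$ and $\operatorname{Var}W\le4n$. The Cauchy–Schwarz inequality gives

$$d_n\ge P(W\ne0)\ge\frac{(EW)^2}{(EW)^2+4n}\ge\frac{\epsilon_n^2}{C+\epsilon_n^2}.\qquad\square$$

**5. Proof of Theorem 3.** The local central limit theorem gives $p_1^G\ge c$. We can therefore couple the walk of individual $i$ with a stationary walk, making one attempt in each unit of time. The two walks agree from an integer time $S_i$ onward, and $S_i$ has a geometric tail. Do this independently for different $i$.

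The genealogy is a function of the first meeting times. So the two genealogies coincide unless, in one of the two systems, some pair $i,j$ meets by time $S=\max(S_i,S_j)$.

Decomposing at the first meeting shows that walks with initial difference $z$ meet during $[a,b]$ with probability at most

$$U(1)^{-1}\int_a^{b+1}p^G_{2s}(z)\,ds .$$

Recall that $U(1)\ge c\ell$. For the walks started from $x_i$ and $x_j$, the usual bound on the two-dimensional Green function shows that the probability of meeting in $[0,2]$ is at most $C\lambda(1+\log(L/|x_i-x_j|))$. For stationary walks it is at most $C\lambda$.

From any starting points, the probability of meeting in $[1,2]$ is at most $C\lambda$. Apply the Markov property at time $k-1$, for each integer $k\ge2$. The probability of a meeting in $(2,S]$ is then at most

$$\sum_{k\ge2}C\lambda\,P(S>k-1)\le C\lambda .$$

Summing over pairs and using the triangle inequality completes the proof. □

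## REFERENCES

Arratia, R. (1981). Limiting point processes for rescalings of coalescing and annihilating random walks on $\mathbb Z^d$. *Ann. Probab.* **9** 909–936.

Barton, N. H., Etheridge, A. M. and Véber, A. (2010). A new model for evolution in a spatial continuum. *Electron. J. Probab.* **15** 162–216.

Beltrán, J., Chavez, E. and Landim, C. (2019). From coalescing random walks on a torus to Kingman's coalescent. *J. Stat. Phys.* **177** 1172–1206.

Cox, J. T. (1989). Coalescing random walks and voter model consensus times on the torus in $\mathbb Z^d$. *Ann. Probab.* **17** 1333–1366.

Cox, J. T. and Durrett, R. (2002). The stepping stone model: New formulas expose old myths. *Ann. Appl. Probab.* **12** 1348–1377.

Dellacherie, C. and Meyer, P.-A. (1982). *Probabilities and Potential B*. North-Holland, Amsterdam.

Donnelly, P. and Kurtz, T. G. (1996). A countable representation of the Fleming–Viot measure-valued diffusion. *Ann. Probab.* **24** 698–742.

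Hermon, J., Li, S., Yao, D. and Zhang, L. (2022). Mean field behavior during the Big Bang regime for coalescing random walks. *Ann. Probab.* **50** 1813–1884.

Heuer, B. and Sturm, A. (2013). On spatial coalescents with multiple mergers in two dimensions. *Theor. Popul. Biol.* **87** 90–104.

Kingman, J. F. C. (1982). The coalescent. *Stochastic Process. Appl.* **13** 235–248.

Lawler, G. F. and Limic, V. (2010). *Random Walk: A Modern Introduction*. Cambridge Univ. Press.

Limic, V. and Sturm, A. (2006). The spatial $\Lambda$-coalescent. *Electron. J. Probab.* **11** 363–393.

Melfi, A. and Viswanath, D. (2018). Single and simultaneous binary mergers in Wright–Fisher genealogies. *Theor. Popul. Biol.* **121** 60–71.

Oliveira, R. I. (2013). Mean field conditions for coalescing random walks. *Ann. Probab.* **41** 3420–3461.

Reimer, D. (2000). Proof of the van den Berg–Kesten conjecture. *Combin. Probab. Comput.* **9** 27–32.

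van den Berg, J. and Kesten, H. (2000). Asymptotic density in a coalescing random walk model. *Ann. Probab.* **28** 303–352.

Zähle, I., Cox, J. T. and Durrett, R. (2005). The stepping stone model. II: Genealogies and the infinite sites model. *Ann. Appl. Probab.* **15** 671–699.
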